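\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newcommand{\h}{\mathcal{H}}
\newcommand{\hs}{\mathcal{H}_{(S)}}
\newcommand{\gs}{G_{(S)}}
\newcommand{\T}{\mathcal{T}}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\par\medskip}

\title{A short proof of the classification of Hopf systems of Dyson-Schwinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

ABSTRACT. A system of combinatorial Dyson-Schwinger equations $X_i=B_i^+(F_i(X))$, $i\in I$, is called Hopf if the
homogeneous components of its solution generate a Hopf subalgebra of the Connes-Kreimer algebra of decorated rooted trees.
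Foissy proved that a connected system is Hopf exactly when it is extended multicyclic or extended fundamental.
We give a short, self-contained proof of both implications.
By Taylor's formula, a system is Hopf when trees with the same root $i$ and the same size $n$ have elementary differentials
proportional to one invertible series $P_{i,n}$. Following an edge of the graph of the system then shifts the sequence
$(P_{i,n+1}/P_{i,n})_{n\geq 1}$, which is therefore eventually periodic.
A period greater than $1$ gives the multicyclic systems. For the period $1$, the symmetry of second derivatives gives the
fundamental systems.\\

MATHEMATICS SUBJECT CLASSIFICATION. Primary 16T05. Secondary 05C05, 81T15.

\tableofcontents

\section*{Introduction}

Let $\h_I$ be the Connes-Kreimer Hopf algebra \cite{Connes} of rooted trees decorated by a finite set $I$, and let $B_i^+$,
$i\in I$, be its grafting operators. A family of formal series $(F_i)_{i\in I}$ defines a system of combinatorial
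Dyson-Schwinger equations, or SDSE:
$$(S):\qquad X_i=B_i^+\big(F_i(X_j,\ j\in I)\big),\qquad i\in I.$$
Such systems describe the recursive structure of the Green functions of a quantum field theory, and renormalisation leads
to the question whether the homogeneous components of the $X_i$'s generate a Hopf subalgebra \cite{Bergbauer}.
Foissy settled this question for one equation in \cite{Foissy1}, and for systems in \cite[theorem 14]{Foissy2}
(see also \cite{Foissy3}). The connected Hopf systems form two explicit families, called extended multicyclic and
extended fundamental. This is theorem \ref{main} below.

The proof fills sections 3 to 7 of \cite{Foissy2}. It uses the Cartier-Quillen-Milnor-Moore theorem and the free pre-Lie
algebra to obtain recursions on the coefficients of the $F_i$'s. It then studies the graph of the system case by case
(multicycles, quasi-complete and symmetric graphs, self-dependent vertices, connecting vertices), and finally rebuilds the
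system one vertex at a time. We know of no other proof. The classification is an input of \cite{Foissy4}, where several
grafting operators are allowed in each equation. The multigraded classification of \cite{Foissy5} concerns pre-Lie algebras
whose structure constants are assumed from the start to be affine.\\

Our proof works with the series themselves rather than with their coefficients, and needs no case study of graphs.
It has three steps.
\begin{enumerate}
\item The coproduct of $X_i$ is a Taylor expansion. It follows that $(S)$ is Hopf if, and only if, there are series
$P_{i,n}$ with constant term $1$ such that $P_{i,1}=F_i$ and
$$P_{j,m}\,\partial_jP_{i,n}\in K\,P_{i,n+m}.$$
This is proposition \ref{crit}. The two families are easily seen to satisfy this condition.
\item Dividing this relation for $m+1$ by the same relation for $m$ eliminates the derivative. So, if $F_i$ depends on
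the $j$-th variable, the sequence $(P_{j,m+1}/P_{j,m})_m$ is the shift of the sequence $(P_{i,m+1}/P_{i,m})_m$.
As $I$ is finite, these sequences are eventually periodic. If the period is at least $2$, the system is extended multicyclic.
Otherwise the sequences all become constant, with a common value $Q$; see proposition \ref{alt}.
\item In the second case, the derivations $Q^{-1}F_j\partial_j$ send the logarithms of the relevant series to constants.
The equality of mixed second derivatives (lemma \ref{schwarz}) then yields all the formulas defining extended fundamental systems.
\end{enumerate}

The second step is the main new point. Several other ingredients are borrowed. Elementary differentials and their behaviour
under grafting go back to Cayley \cite{Cayley}. Lemma \ref{taylor} is a form of Butcher's expansion \cite{Butcher}, whose
relation to the Connes-Kreimer coproduct is explained in \cite{Brouder}. The induction on trees in proposition \ref{crit} is
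the usual argument showing that one-vertex trees generate the pre-Lie algebra of trees; see \cite{Chapoton,Dzhumadildaev}.
For one equation, a characterisation by a differential equation appears in \cite{Foissy1}. The series $Q$ plays the role of
the invariant charge of quantum field theory (see \cite{Olson}), and fundamental systems are written in terms of such a
series in \cite{Foissy4}. Finally, the notion of level is adapted from \cite{Foissy2}, and the third step is a differential
version of the computations on coefficients in lemmas 26 and 27 of that paper. Apart from the definition of $\h_I$,
everything that we use is proved below.\\

Section 1 contains the definitions and the statement of the theorem, and section 2 the differential criterion.
In section 3 we check that the two families are Hopf. Section 4 carries out the second step above, and section 5 the third.\\

{\bf Notations.} The base field $K$ has characteristic zero. We write $K[[h]]$ for $K[[h_j,\ j\in I]]$ and $\partial_j$ for
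$\partial/\partial h_j$. A series $\Phi$ {\it depends on} $h_j$ if $\partial_j\Phi\neq0$. It is {\it affine} if it is a
polynomial of degree at most $1$. Logarithms and exponentials are formal.

\section{Preliminaries}

\subsection{Decorated rooted trees}

Let $I$ be a finite, non-empty set. By a {\it tree} we mean an isomorphism class of rooted trees with vertices decorated by $I$.
Let $\T_i(n)$ be the set of trees with $n$ vertices and root decorated by $i$, and let $\T_i=\bigcup_{n\geq1}\T_i(n)$.
The number of automorphisms of a tree $t$ is written $\sigma(t)$.

The algebra $\h_I$ is the polynomial algebra on the set of trees. Its monomials are called {\it forests}, and it is graded by
the number of vertices. The linear operator $B_i^+$ joins the trees of a forest to a new root decorated by $i$.
The coproduct is the algebra morphism $\Delta$ such that
\begin{equation}\label{cocycle}
\Delta(B_i^+(x))=B_i^+(x)\otimes1+(Id\otimes B_i^+)(\Delta(x)),
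\end{equation}
and the counit $\varepsilon$ vanishes on non-empty forests. This makes $\h_I$ a graded, connected Hopf algebra \cite{Connes}.
All these maps extend to the completions with respect to the gradation.

\subsection{Systems and their graphs}

\begin{defi}\textnormal{Let $(F_i)_{i\in I}$ be non-constant elements of $K[[h]]$, with $F_i(0)=1$.}
\begin{enumerate}\upshape
\item The associated {\it SDSE} $(S)$ is the system $X_i=B_i^+(F_i(X))$, $i\in I$, where $X=(X_i)_{i\in I}$ is a family of
elements of the completion of $\h_I$. It determines the homogeneous components $X_i(n)$, $n\geq1$, by induction on $n$.
\item The system is {\it Hopf} if the algebra $\hs$ generated by the $X_i(n)$'s is a Hopf subalgebra of $\h_I$.
\item The graph $\gs$ has vertex set $I$, and an edge $i\to j$ when $F_i$ depends on $h_j$. We then call $j$ a
{\it direct descendant} of $i$. The system is {\it connected} if $\gs$ is connected as an unoriented graph.
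\item A {\it change of variables} replaces $h_j$ by $\mu_jh_j$ in all the $F_i$'s, for some non-zero scalars $\mu_j$.
\end{enumerate}
\end{defi}

The two hypotheses on the $F_i$'s are the standing conventions of \cite[sections 2.1 and 2.4]{Foissy2}.
As no $F_i$ is constant, every vertex has a direct descendant.

\subsection{Main theorem}

{\bf Notations.} For $\beta\in K$, let $L_\beta(y)=\sum_{k\geq1}\beta^{k-1}y^k/k$. Then:
$$L_\beta'(y)=\frac{1}{1-\beta y},\qquad e^{-\beta L_\beta(y)}=1-\beta y.$$
A {\it system of blocks} is a family of disjoint, non-empty subsets $C_p$ of $I$, indexed by a disjoint union
$I_0\sqcup J_0\sqcup K_0$ with $I_0\sqcup J_0\neq\emptyset$, together with scalars $\beta_p$ and $b_p$ such that:
\begin{itemize}
\item $b_p=1+\beta_p$ if $p\in I_0$;
\item $b_p=\beta_p=1$ if $p\in J_0$;
\item $b_p=\beta_p=0$ and $C_p$ is a singleton if $p\in K_0$.
\end{itemize}
To a system of blocks we attach:
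\begin{equation}\label{blocks}
H_p=\sum_{j\in C_p}h_j,\qquad \ell_p=L_{\beta_p}(H_p),\qquad \Lambda=\sum_pK\ell_p,\qquad
Q=\exp\Big(\sum_pb_p\ell_p\Big).
\end{equation}

\begin{theo}[Foissy]\label{main}
A connected SDSE is Hopf if, and only if, it is of one of the following two types.
\begin{enumerate}
\item (Extended multicyclic.) There are $N\geq2$ and a partition of $I$ into parts $I_{\overline{k}}$,
$\overline{k}\in\mathbb{Z}/N\mathbb{Z}$, such that for every $i\in I_{\overline{k}}$,
$$F_i=1+\sum_{j\in I_{\overline{k+1}}}a^{(i)}_jh_j,$$
and all the direct descendants $j$ of $i$ have the same series $F_j$.
\item (Extended fundamental.) After a change of variables, there are a system of blocks and a decomposition
$I=\big(\bigsqcup_pC_p\big)\sqcup I_1\sqcup J_1\sqcup I_2$, where $I_1$, $J_1$, $I_2$ may be empty, with the following properties.
\begin{enumerate}
\item If $i\in C_p$, then $F_i=(1-\beta_pH_p)\,Q$.
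\item If $i\in I_1$, there is a pair $(\nu_i,g_i)\in K\times\Lambda$, different from $(1,\ln Q)$, such that
$$F_i=1+\frac{e^{\nu_ig_i}-1}{\nu_i}\ \mbox{ if }\nu_i\neq0,\qquad F_i=1+g_i\ \mbox{ if }\nu_i=0.$$
\item If $i\in J_1$, there are a non-empty set $I_1^{(i)}\subseteq I_1$ and a series $R_i$, with $\nu_j=1$ and $F_j=R_iQ$
for all $j\in I_1^{(i)}$, and non-zero scalars $\nu_i$, $a^{(i)}_j$, such that
$$F_i=1+\frac{R_i-1}{\nu_i}+\sum_{j\in I_1^{(i)}}a^{(i)}_jh_j.$$
\item The elements of $I_2$ can be numbered $x_1,\ldots,x_m$ in such a way that each $F_{x_k}$ is affine, and the direct
descendants of $x_k$ lie outside $\{x_k,\ldots,x_m\}$ and all have the same series.
\end{enumerate}
\end{enumerate}
\end{theo}

{\bf Remarks.}
\begin{enumerate}
\item This is \cite[theorem 14]{Foissy2} in more compact notation. That statement is written with $f_\beta=e^{L_\beta}$,
and the dictionary is $f_{\beta_p/a}(aH_p)=e^{a\ell_p}$. Our item (a) gives its items (a), (b), (c), for $p$ in $I_0$, $J_0$,
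$K_0$ respectively. Our items (b), (c), (d) are its items (d), (e), (f), with $g_i=\sum_pa^{(i)}_p\ell_p$.
\item Three misprints of the arXiv text are corrected here. In its item (e), the variable $h_1$ should be $h_j$, and
$\beta_j$ should be $1$ for $j\in J_0$. In its item (d) with $\nu_i=0$, the logarithm indexed by $j\in I_0$ should be
$\ln(1-\beta_j\sum h_y)$, and not $\ln(1-\sum h_y)$. The example at the end of section 2 shows that this last correction is needed.
\end{enumerate}

\section{Characterisation of Hopf SDSE}

\subsection{Elementary differentials}

\begin{defi}\textnormal{Let $t=B_i^+(t_1\cdots t_k)$, with $k\geq0$ and $t_r\in\T_{j_r}$. The {\it elementary differential} of $t$
is the series defined inductively by
$$F_t=(\partial_{j_1}\cdots\partial_{j_k}F_i)\,F_{t_1}\cdots F_{t_k}.$$}
\end{defi}

Thus $F_t$ has one factor for each vertex of $t$: the series of this vertex, differentiated once for each of its children.
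Let $s\curvearrowright_vt$ be the tree obtained by making the root of $s$ a new child of the vertex $v$ of $t$.
The Leibniz rule gives, for $s\in\T_j$:
\begin{equation}\label{graft}
F_s\,\partial_jF_t=\sum_{v\in t}F_{s\curvearrowright_vt}.
\end{equation}
Moreover, {\it every set $\T_i(n)$ contains a tree $t$ with $F_t\neq0$}. Indeed, there is a path $i=i_1\to\cdots\to i_n$ in $\gs$,
and the tree $B_{i_1}^+\circ\cdots\circ B_{i_n}^+(1)$ gives $(\partial_{i_2}F_{i_1})\cdots(\partial_{i_n}F_{i_{n-1}})F_{i_n}\neq0$.

\begin{lemma}\label{taylor}
For all $i\in I$:
$$\Delta(X_i)=X_i\otimes1+\sum_{t\in\T_i}\frac{F_t(X)}{\sigma(t)}\otimes t,\qquad
X_i=\sum_{t\in\T_i}\frac{F_t(0)}{\sigma(t)}\,t.$$
\end{lemma}

\begin{proof} Let $Z_i=\Delta(X_i)-X_i\otimes1$. By (\ref{cocycle}) and Taylor's formula:
\begin{align*}
Z_i&=(Id\otimes B_i^+)\big(F_i(X_j\otimes1+Z_j,\ j\in I)\big)\\
&=(Id\otimes B_i^+)\Big(\sum_{k\geq0}\frac1{k!}\sum_{j_1,\ldots,j_k}
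\big((\partial_{j_1}\cdots\partial_{j_k}F_i)(X)\otimes1\big)Z_{j_1}\cdots Z_{j_k}\Big).
\end{align*}
In particular, $Z_i$ has the form $\sum_{t\in\T_i}z_t\otimes t$. Let $t=B_i^+(t_1\cdots t_k)$, with $t_r\in\T_{j_r}$, and let
$m_1,\ldots,m_d$ be the multiplicities of the distinct trees among the $t_r$'s. The forest $t_1\cdots t_k$ has
$k!/(m_1!\cdots m_d!)$ orderings, so
$$z_t=\frac{(\partial_{j_1}\cdots\partial_{j_k}F_i)(X)}{m_1!\cdots m_d!}\,z_{t_1}\cdots z_{t_k}.$$
Since $\sigma(t)=m_1!\cdots m_d!\,\sigma(t_1)\cdots\sigma(t_k)$, induction gives $z_t=F_t(X)/\sigma(t)$.
This is the first formula. Applying $\varepsilon\otimes Id$ to it gives the second. \end{proof}

\subsection{A differential criterion}

\begin{prop}\label{crit}
For any SDSE $(S)$, the following conditions are equivalent.
\begin{enumerate}
\item $(S)$ is Hopf.
\item For every pair $(i,n)$, with $i\in I$ and $n\geq1$, there is a series $P_{i,n}$ with constant term $1$ such that
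$F_t\in KP_{i,n}$ for all $t\in\T_i(n)$.
\item There are series $P_{i,n}$ with constant term $1$ such that $P_{i,1}=F_i$ and, for all $i,j\in I$ and $m,n\geq1$,
\begin{equation}\label{star}
P_{j,m}\,\partial_jP_{i,n}\in K\,P_{i,n+m}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof} $1\Longrightarrow2$. Fix $(i,n)$. Let $w$ be a forest with $k$ vertices, and let $w^*$ be the linear form giving the
coefficient of $w$. By lemma \ref{taylor}, $\hs$ contains
$$(w^*\otimes Id)\big(\Delta(X_i(n+k))\big)=\sum_{t\in\T_i(n)}\frac{w^*(F_t(X))}{\sigma(t)}\,t.$$
The projection onto the span of $\T_i(n)$ along the other forests kills every monomial in the generators of $\hs$, except $X_i(n)$.
So this element equals $y_wX_i(n)$ for a scalar $y_w$, that is, $w^*(F_t(X))=y_wF_t(0)$. With $Y=\sum_wy_ww$, we obtain
$$F_t(X)=F_t(0)\,Y\qquad\mbox{for all }t\in\T_i(n).$$
The map $\Phi\mapsto\Phi(X)$ is injective: the lowest homogeneous component of $\Phi(X)$ is that of $\Phi$, evaluated at the
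one-vertex trees. Choose $s\in\T_i(n)$ with $F_s\neq0$. Then $F_s(X)\neq0$, so $F_s(0)\neq0$. The series $P_{i,n}=F_s/F_s(0)$
satisfies $P_{i,n}(X)=Y$, and by injectivity $F_t=F_t(0)P_{i,n}$ for all $t\in\T_i(n)$.\\

$2\Longrightarrow1$. Comparing constant terms, $F_t=F_t(0)P_{i,n}$. So lemma \ref{taylor} reads
\begin{equation}\label{coproduct}
\Delta(X_i)=X_i\otimes1+\sum_{n\geq1}P_{i,n}(X)\otimes X_i(n).
\end{equation}
Hence $\hs$ is a graded, connected subbialgebra, and therefore a Hopf subalgebra.\\

$2\Longrightarrow3$. Clearly $P_{i,1}=F_i$. Each $P_{i,n}$ is a multiple of some $F_t$, $t\in\T_i(n)$, as these series are not
all zero. So (\ref{star}) follows from (\ref{graft}).\\

$3\Longrightarrow2$. We prove that $F_t\in KP_{i,n}$ for $t\in\T_i(n)$ by induction on $n$ and, for fixed $n$, on the number $k$ of
children of the root. If $n=1$, then $F_t=P_{i,1}$. Otherwise, write $t=B_i^+(t_1\cdots t_k)$ with $t_1\in\T_j(m)$, and put
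$t'=B_i^+(t_2\cdots t_k)$. By induction on $n$ and (\ref{star}), $F_{t_1}\partial_jF_{t'}\in KP_{i,n}$. Expand this series by
(\ref{graft}). The root of $t'$ contributes $F_t$. Each other vertex gives a tree of $\T_i(n)$ whose root has $k-1$ children,
so contributes an element of $KP_{i,n}$. Hence $F_t\in KP_{i,n}$. \end{proof}

{\bf Remarks.}
\begin{enumerate}
\item A change of variables, applied to all the $P_{i,n}$'s, preserves (\ref{star}). So it preserves the Hopf property.
\item The scalar in (\ref{star}) is $\partial_jP_{i,n}(0)$. By (\ref{coproduct}), it is the structure constant called
$\lambda_n^{(i,j)}$ in \cite{Foissy2}. Thus the vector fields $P_{i,n}\partial_i$ obey the multiplication table of the pre-Lie
algebra of \cite[proposition 21]{Foissy2}. We shall not use this fact.
\end{enumerate}

{\bf Example.} Let $F_1=1+h_1$ and $F_2=1+\ln(1-h_1)$. This system is allowed by the misprinted formula mentioned after
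theorem \ref{main}, with $\beta_1=-1$. The two trees of $\T_2(3)$ whose non-root vertices are decorated by $1$ have elementary
differentials $-\frac{1+h_1}{1-h_1}$ and $-\big(\frac{1+h_1}{1-h_1}\big)^2$. They are not proportional, so the system is not Hopf.

\section{Two families of Hopf SDSE}

This section proves that the systems listed in theorem \ref{main} are Hopf. Conditions 2 and 3 are those of
proposition \ref{crit}. Note that condition 2 always holds for the pairs $(i,1)$.

\subsection{Extended multicyclic SDSE}

\begin{lemma}\label{ext}
Assume that $F_i$ is affine and that all the direct descendants of $i$ have the same series. Let $i\to j$.
If condition 2 holds for $(j,n)$, then it holds for $(i,n+1)$.
\end{lemma}

\begin{proof} Let $t\in\T_i(n+1)$, with $F_t\neq0$. As $F_i$ is affine, $t=B_i^+(s)$, where $s\in\T_k(n)$ for a direct descendant $k$
of $i$, and $F_t\in KF_s$. As $F_k=F_j$, the series $F_s$ does not change if the root of $s$ is redecorated by $j$.
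So $F_t\in KP_{j,n}$. \end{proof}

\begin{prop}\label{cyclic}
Extended multicyclic SDSE are Hopf.
\end{prop}

\begin{proof} Lemma \ref{ext} applies to every vertex, so condition 2 follows by induction on $n$. \end{proof}

\subsection{Extended fundamental SDSE}

\begin{prop}\label{fundamental}
Extended fundamental SDSE are Hopf.
\end{prop}

\begin{proof} {\it First step.} Assume that $I_2=\emptyset$. Put $R_i=F_i$ if $i$ lies in a block, and $R_i=e^{\nu_ig_i}$ if
$i\in I_1$. For $i\in J_1$, the series $R_i$ is given in the theorem. All the $R_i$'s, as well as $Q$, belong to the
multiplicative group $e^\Lambda$. We check condition 3 for
$$P_{i,1}=F_i,\qquad P_{i,n}=R_iQ^{n-1}\quad(n\geq2).$$
Let $A$ be the union of the blocks and of $\{j\in I_1\mid\nu_j=1\}$. If $j\notin A$, no $P_{i,n}$ depends on $h_j$, and
(\ref{star}) is trivial.

Let $j\in A$, and let $\theta_j$ be the derivation $Q^{-1}F_j\partial_j$. As $R_j=F_j$, we have $P_{j,m}\partial_j=Q^m\theta_j$.
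So it suffices to prove that
$$\theta_jP_{i,n}\in KR_iQ^{n-1}\qquad\mbox{for all }n\geq1.$$
By item (a), $\theta_j\ell_p$ is $1$ if $j\in C_p$ and $0$ otherwise. Hence $\theta_jR\in KR$ for every $R\in e^\Lambda$.
This settles the case $n\geq2$, and the case where $i$ lies in a block. If $i\in I_1$, then $\theta_jF_i=(\theta_jg_i)R_i\in KR_i$.
If $i\in J_1$, then $\theta_jR_i\in KR_i$ and $\theta_jh_k=\delta_{j,k}R_i$ for $k\in I_1^{(i)}$, so again $\theta_jF_i\in KR_i$.\\

{\it Second step.} In general, the $F_i$'s with $i\notin I_2$ do not depend on the variables indexed by $I_2$, and they form a
system covered by the first step. If a tree $t$ has its root decorated outside $I_2$ and another vertex decorated in $I_2$,
then $F_t=0$. So condition 2 holds for all $(i,n)$ with $i\notin I_2$. Lemma \ref{ext} extends it to $x_1,\ldots,x_m$ in turn.
\end{proof}

\section{Level of a vertex}

From now on, $(S)$ is a connected Hopf SDSE, and the $P_{i,n}$'s satisfy condition 3.

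\subsection{The sequence of ratios}

{\bf Notations.} To each vertex $i$ we attach the following sequence of formal series:
$$q_i=\left(\frac{P_{i,2}}{P_{i,1}},\ \frac{P_{i,3}}{P_{i,2}},\ \frac{P_{i,4}}{P_{i,3}},\ \ldots\right).$$
We write $\tau$ for the shift, which deletes the first term of a sequence.

\begin{lemma}\label{shift}
\begin{enumerate}
\item If $P_{i,n}$ depends on $h_j$, then $q_j=\tau^nq_i$. In particular, $i\to j$ implies $q_j=\tau q_i$.
\item If $\tau q_i\neq\tau^2q_i$, then $F_i$ is affine.
\item If $F_i$ is affine, then all the direct descendants of $i$ have the same series.
\end{enumerate}
\end{lemma}

\begin{proof} 1. By (\ref{star}), $P_{j,m}\,\partial_jP_{i,n}=\lambda P_{i,n+m}$ for all $m\geq1$, where
$\lambda=\partial_jP_{i,n}(0)$ does not depend on $m$. The left side is non-zero, so $\lambda\neq0$. Dividing the relation for
$m+1$ by the relation for $m$ gives $P_{j,m+1}/P_{j,m}=P_{i,n+m+1}/P_{i,n+m}$.\\

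2. Let $i\to j$. For $m=n=1$, the same relation reads
\begin{equation}\label{two}
\partial_jF_i=\lambda\,\frac{P_{i,2}}{F_j},\qquad\lambda\neq0.
\end{equation}
By the first point, the left side depends only on variables $h_k$ with $q_k=\tau q_i$. Since $\tau q_j=\tau^2q_i$, the right
side depends only on variables $h_k$ with $q_k=\tau^2q_i$. These two sets of variables are disjoint, so $\partial_jF_i$ is constant.\\

3. If $F_i$ is affine and $i\to j$, then $P_{i,2}/F_j$ is constant by (\ref{two}), so $F_j=P_{i,2}$. \end{proof}

\begin{prop}\label{alt}
Either $(S)$ is extended multicyclic, or there is a series $Q$ such that every sequence $q_i$ is eventually constant with value $Q$.
\end{prop}

\begin{proof} Every vertex has a direct descendant, so $\tau$ maps the finite set $\{q_i\mid i\in I\}$ into itself,
by lemma \ref{shift}-1. Choose $M$ such that all the sequences $z_i=\tau^Mq_i$ are periodic. If $i\to j$, then $z_j=\tau z_i$.
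As $\gs$ is connected, the $z_i$'s form a single orbit $\{z,\tau z,\ldots,\tau^{N-1}z\}$, of cardinality $N$.

If $N=1$, then $z$ is a constant sequence, and the second assertion holds. If $N\geq2$, let
$I_{\overline{k}}=\{i\in I\mid z_i=\tau^kz\}$. Every edge starting in $I_{\overline{k}}$ ends in $I_{\overline{k+1}}$.
For every $i$, we have $\tau z_i\neq\tau^2z_i$, and therefore $\tau q_i\neq\tau^2q_i$. By points 2 and 3 of lemma \ref{shift},
$(S)$ is extended multicyclic. \end{proof}

{\bf Example.} Both cases occur with the graph $1\longleftrightarrow2$. For $F_1=1+h_2$ and $F_2=1+h_1$, the sequence $q_1$
alternates between $F_2/F_1$ and $F_1/F_2$. For $F_1=(1-h_2)^{-1}$ and $F_2=(1-h_1)^{-1}$, both sequences are constant,
with value $F_1F_2$.

\subsection{Definition of the level}

In the rest of the text, we assume that the second case of proposition \ref{alt} holds.

\begin{defi}\textnormal{The {\it level} of a vertex $i$ is the smallest $d\geq0$ such that $\tau^dq_i=(Q,Q,\ldots)$.
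The set of vertices of level $0$ is denoted by $A$.}
\end{defi}

\begin{lemma}\label{level}
Let $i$ be a vertex of level $d$.
\begin{enumerate}
\item Its direct descendants have level $\max(d-1,0)$. In particular, $A\neq\emptyset$.
\item If $d\geq2$, then $F_i$ is affine.
\item If $d\leq1$, put $R_i=P_{i,2}/Q$. Then $P_{i,n}=R_iQ^{n-1}$ for all $n\geq2$, and $R_i=F_i$ if, and only if, $d=0$.
Moreover, $P_{i,n}\in K[[h_j,\ j\in A]]$ for all $n\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof} By lemma \ref{shift}-1, if $P_{i,n}$ depends on $h_j$, then $j$ has level $\max(d-n,0)$. This gives the first point
and the last assertion of the third. The rest of the third point restates the definition. If $d\geq2$, the sequence $\tau q_i$
is not constant, so lemma \ref{shift}-2 applies. \end{proof}

\section{The structure theorem}

\subsection{Symmetry of the second derivatives}

{\bf Notations.} For $j\in A$, let $u_j=F_j/Q$ and $\theta_j=u_j\partial_j$. We consider the vector space
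$$V=\big\{g\in K[[h_j,\ j\in A]]\ \big|\ g(0)=0\mbox{ and }\theta_jg\in K\mbox{ for all }j\in A\big\}.$$
If $g\in V$, the scalar $\theta_jg$ is the coefficient of $h_j$ in $g$, because $u_j(0)=1$. These scalars determine $g$,
because $\partial_jg=(\theta_jg)/u_j$.\\

Let $i$ be of level at most $1$, and let $j\in A$. Relation (\ref{star}) for $m=1$, divided by $Q$, gives
$\theta_jP_{i,n}\in KR_iQ^{n-1}$ for all $n\geq1$. For $n=2$ and $n=3$, this says that $\ln(R_iQ)$ and $\ln(R_iQ^2)$ belong to $V$.
Together with the case $n=1$, we obtain:
\begin{equation}\label{basic}
\ln Q\in V,\qquad\ln R_i\in V,\qquad\theta_jF_i\in KR_i.
\end{equation}
In particular, $\ln F_j$ and $\ln u_j$ belong to $V$ for all $j\in A$, and we can define scalars
$$c_{j,k}=\theta_k\ln u_j\qquad(j,k\in A).$$

\begin{lemma}\label{schwarz}
Let $R\in e^V$ and $r_j=\theta_j\ln R$. Let $\Phi$ be a series such that $\theta_j\Phi=a_jR$, with $a_j\in K$, for all $j\in A$.
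Then, for all $j,k\in A$:
\begin{equation}\label{sym}
a_j(r_k-c_{j,k})=a_k(r_j-c_{k,j}).
\end{equation}
\end{lemma}

\begin{proof} The series $\displaystyle\partial_k\partial_j\Phi=\partial_k\Big(a_j\frac{R}{u_j}\Big)=a_j(r_k-c_{j,k})\frac{R}{u_ju_k}$
is symmetric in $j$ and $k$. \end{proof}

\subsection{Vertices of level 0}

A change of variables acts by the same substitution on the $P_{i,n}$'s, on $Q$, on the $u_j$'s and on $V$.
It does not modify the levels.

\begin{prop}\label{zero}
After a change of variables, there is a system of blocks $C_p\subseteq A$ such that $V$ is the space $\Lambda$ and $Q$ is the series
given by (\ref{blocks}), and
$$u_j=1-\beta_pH_p\qquad\mbox{for all }j\in C_p.$$
Moreover, $u_j\neq1$ if $j\in A$ lies in no block.
\end{prop}

\begin{proof} {\it First step.} Let $C$ be the set of $j\in A$ such that the linear form $\theta_j:V\to K$ is non-zero.
It is not empty, since $V$ contains $\ln F_j\neq0$ for $j\in A$. As $K$ is infinite, some $g_0\in V$ satisfies $\theta_jg_0\neq0$
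for all $j\in C$. After a change of variables, $\theta_jg_0=1$ for all $j\in C$. We define the $C_p$'s as the classes of the
following equivalence relation on $C$: $j\sim k$ if $\theta_j$ and $\theta_k$ agree on $V$.

Lemma \ref{schwarz}, with $R=1$, gives
$$c_{j,k}\,\theta_jg=c_{k,j}\,\theta_kg\qquad\mbox{for all }g\in V.$$
Let $j,k\in C$. Taking $g=g_0$, we get $c_{j,k}=c_{k,j}$. The same identity then shows that $c_{j,k}=0$ unless $j\sim k$.
For $j,k\in C_p$, the scalar $c_{j,k}=\theta_k\ln u_j$ does not depend on $k$, so by symmetry it does not depend on $j$ either.
Call it $-\beta_p$. Finally, $c_{j,k}=0$ if $k\notin C$. To sum up, for $j\in C_p$ and $k\in A$:
\begin{equation}\label{matrix}
c_{j,k}=\left\{\begin{array}{cl}-\beta_p&\mbox{if }k\in C_p,\\0&\mbox{otherwise.}\end{array}\right.
\end{equation}

{\it Second step.} The scalars (\ref{matrix}) determine $\ln u_j$, so all the $u_j$'s, $j\in C_p$, are equal. For $j\in C_p$,
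it follows that $\partial_ku_j=c_{j,k}u_j/u_k$ equals $-\beta_p$ if $k\in C_p$, and $0$ otherwise. Hence $u_j=1-\beta_pH_p$.
Consequently, $\theta_k\ell_p$ is $1$ if $k\in C_p$ and $0$ otherwise, so $\ell_p\in V$. Any $g\in V$ equals $\sum_pa_p\ell_p$,
where $a_p$ is the common value of the $\theta_jg$, $j\in C_p$, because both series have the same images under all the $\theta_k$'s.
So $V=\Lambda$, and we can write $\ln Q=\sum_pb_p\ell_p$.

If $j\in A$ and $u_j=1$, then $h_j\in V$, so $j\in C$ and $j$ is alone in its class. This proves the last assertion of the
proposition, and shows that $C_p$ is a singleton if $\beta_p=0$.\\

{\it Last step.} Multiply all the variables of $C_p$ by the same scalar $\mu\neq0$. As $L_\beta(\mu y)=\mu L_{\mu\beta}(y)$,
this preserves the formulas of the second step, with $(\beta_p,b_p)$ replaced by $(\mu\beta_p,\mu b_p)$.
If $b_p\neq\beta_p$, we arrange that $b_p-\beta_p=1$ and put $p$ in $I_0$. If $b_p=\beta_p\neq0$, we arrange that both equal $1$
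and put $p$ in $J_0$. If $b_p=\beta_p=0$, we put $p$ in $K_0$. If all the indices were in $K_0$, we would have $F_j=u_jQ=1$ for
$j\in C$, which is excluded. So we have a system of blocks. \end{proof}

We keep these variables from now on, and we still write $C$ for the union of the blocks. Formula (\ref{matrix}) remains valid.
So do the facts that $\theta_j$ vanishes on $V$ if $j\notin C$, and that $\theta_j$ and $\theta_k$ agree on $V$ if $j$ and $k$
are in the same block.

\subsection{Vertices of level 1}

\begin{prop}\label{one}
Let $i$ be a vertex of level $1$, and let $E_i=\{j\in A\mid u_j=R_i\}$. If $R_i=1$, then $F_i-1\in V$.
Otherwise, there are scalars $\kappa$ and $a_j$ such that
$$F_i=1+\kappa(R_i-1)+\sum_{j\in E_i}a_jh_j.$$
\end{prop}

\begin{proof} If $R_i=1$, this is immediate from (\ref{basic}). Otherwise, put $r_j=\theta_j\ln R_i$ and fix $k\in A$ with $r_k\neq0$.
For any $\kappa\in K$, the series $\Phi=F_i-\kappa(R_i-1)$ satisfies $\theta_j\Phi=a_jR_i$ for some scalars $a_j$, by (\ref{basic}).
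So (\ref{sym}) holds. As $r_k\neq0$, we can choose $\kappa$ such that $a_k=0$.

Let $j\in A$, with $a_j\neq0$. We claim that
$$a_x(r_j-c_{x,j})=0\qquad\mbox{for all }x\in A.$$
If $j\notin C$, then $\theta_j$ vanishes on $V$, so $r_j=c_{x,j}=0$. If $j\in C$, then (\ref{sym}) for the pair $(j,k)$ gives
$c_{j,k}=r_k\neq0$. By (\ref{matrix}), $j$ and $k$ are in the same block, so $\theta_j$ and $\theta_k$ agree on $V$.
Using (\ref{sym}) for the pair $(x,k)$:
$$a_x(r_j-c_{x,j})=a_x(r_k-c_{x,k})=a_k(r_x-c_{k,x})=0.$$
This proves the claim.

Now (\ref{sym}) for the pair $(j,x)$ gives $c_{j,x}=r_x$ for all $x\in A$. So $\ln u_j=\ln R_i$, that is, $j\in E_i$,
and $\partial_j\Phi=a_jR_i/u_j=a_j$. All the other partial derivatives of $\Phi$ vanish, and $\Phi(0)=1$.
Hence $\Phi=1+\sum_{j\in E_i}a_jh_j$. \end{proof}

\subsection{Proof of the main theorem}

By propositions \ref{cyclic} and \ref{fundamental}, the systems of both types are Hopf. Conversely, let $(S)$ be a connected Hopf
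SDSE which is not extended multicyclic. Then the second case of proposition \ref{alt} holds. Proposition \ref{zero} provides a
change of variables and a system of blocks satisfying item (a), with $V=\Lambda$. It remains to distribute the vertices $i\notin C$
among $I_1$, $J_1$ and $I_2$.\\

{\it First case: $i$ has level $0$.} Then $g_i=\ln F_i$ belongs to $\Lambda$, and $g_i\neq\ln Q$ because $u_i\neq1$.
We put $i$ in $I_1$, with $\nu_i=1$.\\

{\it Second case: $i$ has level at least $1$ and $F_i$ is affine.} We put $i$ in $I_2$. Its direct descendants have the same series
by lemma \ref{shift}-3, and a smaller level by lemma \ref{level}-1. Numbering $I_2$ by non-decreasing level gives item (d).\\

{\it Third case: $i$ has level at least $1$ and $F_i$ is not affine.} By lemma \ref{level}-2, its level is $1$, so
proposition \ref{one} applies. If $R_i=1$, we put $i$ in $I_1$, with $\nu_i=0$ and $g_i=F_i-1$.

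Assume that $R_i\neq1$. Since $F_i$ is not affine, $\kappa\neq0$ and $R_i$ is not affine. As $u_j$ is affine for $j\in C$,
the set $E_i$ does not meet $C$. So every $j\in E_i$ falls under the first case: $j\in I_1$, $\nu_j=1$, and $F_j=R_iQ$.
Put $\nu_i=1/\kappa$.
\begin{itemize}
\item If some $a_j$ is non-zero, we put $i$ in $J_1$, with $I_1^{(i)}=\{j\in E_i\mid a_j\neq0\}$. Item (c) holds.
\item If all the $a_j$'s vanish, we put $i$ in $I_1$, with $g_i=\kappa\ln R_i$. Here $\nu_i\neq1$, because $F_i\neq R_i$ by
lemma \ref{level}-3. Item (b) holds.
\end{itemize}
So $(S)$ is extended fundamental, and theorem \ref{main} is proved. \hfill$\Box$

\end{document}
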